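# Equilibria of Plurality Elections with Sequential Entry: The Exact Range of the Osborne–Kats Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the model of Osborne and Kats, $n$ politicians decide one by one whether to stand in a Plurality election, and at which point of a line. They conjectured that there is a unique equilibrium outcome, in which the first and the last politician stand at the median and nobody else stands. Dagaev recently refuted this, starting from a twelve-player proposal of de Vries. We determine exactly for which $n$ the conjecture holds: it is true for all voter distributions if and only if $n\le 3$. For $n=4$ the predicted outcome is always an equilibrium outcome, but it need not be unique. For every $n\ge5$ it may fail to be an equilibrium outcome at all, even when the voter density is monotone and arbitrarily close to uniform. We also give a five-player game in which every equilibrium has at least three parties, and show that for every $n\ge 5$ the conjecture fails on an open set of densities.

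## 1 Introduction

Duverger's law [5] says that Plurality elections favor two-party systems. One possible explanation is entry deterrence: a third party stays out because, wherever it stands, a later entrant would defeat it. In the mid-1980s, Osborne and Kats proposed a precise version of this explanation [7]. Politicians move in a fixed order, and each of them picks a position or stays out. The conjecture is that, for any number of politicians and any distribution of voters, only the first and the last one enter, both at the median.

The conjecture stood for about forty years. De Vries [4] proposed a counterexample with twelve players and six winners, which remained unconfirmed. Dagaev [1] kept the first two moves of that proposal and supplied an equilibrium analysis of the subgames that follow, thereby refuting the conjecture. This leaves a basic question: how many politicians does it take for the prediction to fail? One may also ask whether the failure requires a numerical coincidence. Osborne [8] has shown that the prediction is correct in a variant of the model where candidates at different positions cannot tie, so one might expect it to hold for generic distributions.

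We answer both questions by adapting the approach that Desmedt and Elkind [2] developed for strategic voters. In their model participation is costly and optional. As a result, in simultaneous voting every candidate who receives a vote is tied for first place, and the equilibria can be found by listing the exact ties that the electorate admits. We apply this approach to candidates. All entrants in an equilibrium must tie, so we choose electorates in which very few ties are possible. The list of these ties then replaces most of the backward induction.

Our results are as follows.

- For $n\le3$ the conjecture holds for every distribution. For $n=4$ the predicted outcome is always an equilibrium outcome (Theorem 1), but there may be others (Theorem 2).
- For every $n\ge5$, the predicted outcome is not an equilibrium outcome if the density is constant to the left of the median and strictly decreasing to its right (Theorem 3).
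- For $n=5$ there are densities arbitrarily close to uniform for which every equilibrium has at least three parties (Theorem 4).
- For every $n\geq 5$, the conjecture fails on an open set of densities whose closure contains the uniform density (Theorem 5).

We do not determine the smallest counterexample for the exactly uniform distribution.

Section 2 describes the model. Section 3 deals with at most four players, and Section 4 with five or more. Section 5 compares the two cases, Section 6 discusses related work, and Section 7 concludes.

## 2 Preliminaries

### 2.1 The Basic Setup

Voters are distributed on $[0,1]$ according to a continuous, strictly increasing distribution function $F$ with median $m$. We write $\mu(a,b)=F(b)-F(a)$ for the *mass* of an interval. Players $1,\dots,n$, where $n\ge2$, move in this order and observe all earlier moves. Each player either stays out or *enters* at a point of $[0,1]$ and becomes a *candidate*.

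The multiset of positions chosen so far is the *field*. Each voter supports the nearest occupied position, and candidates at the same position split its voters equally. The mass that a candidate receives is her *share*, and the candidates with the largest share are the *winners*. If there are $k$ winners, each gets payoff $1/k$. Other candidates get $-1$, and players who stay out get $0$.

We use the following facts throughout.

- An entrant never increases another candidate's share. If she reduces it, we say that she *cuts* that candidate. She can only cut candidates at her own position or at an adjacent occupied position.
- A lone entrant between adjacent occupied positions $a<b$ receives an interval of length $(b-a)/2$, her *window*. Its left endpoint can be any point of $(a,(a+b)/2)$.
- With $N$ candidates, the winning share is at least $1/N$.
- If $m$ is occupied, the candidates strictly on one side of $m$ hold less than $1/2$ in total.

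An occupied position is *extreme* if it is the leftmost or the rightmost one. The mass *beyond* it is the mass between it and the corresponding end of $[0,1]$.

### 2.2 Game-theoretic Solution Concepts

We consider subgame-perfect Nash equilibria (SPNE) in pure strategies. Payoffs take finitely many values, so every player has a best move at every history. Backward induction, with any way of breaking ties between best moves, therefore produces an SPNE.

The *median outcome* is the one in which players $1$ and $n$ enter at $m$ and all others stay out.

**Conjecture (Osborne and Kats [7]).** *The median outcome is the unique SPNE outcome.*

A *tie extension* of a field $S$ is a nonempty multiset of new entrants who are all winners when they are added to $S$ together. Their common share is its *level*. A field is *closed* if it has no tie extension of size one.

A field is *$r$-vulnerable* if somebody enters in every SPE of the subgame with this field and $r$ players to move. A field that is not closed is $1$-vulnerable. An $r$-vulnerable field is $r'$-vulnerable for all $r'\ge r$.

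A move is *decisive* if it makes the mover the sole winner and nobody enters after it in any SPNE. A player who has a decisive move gets payoff $1$ in equilibrium, so all earlier entrants lose.

## 3 At Most Four Players

We begin with four lemmas that hold for all $F$ and $n$. The first is the counterpart of Lemma 1 in [2], and also appears in [7].

**Lemma 1.** *In an SPNE of any subgame, the players who enter in that subgame, if there are any, form a tie extension of the initial field.*

*Proof.* An entrant who loses would be better off staying out. □

**Lemma 2.** *If a nonempty field $S\ne\{m\}$ is contained in $[0,m]$ or in $[m,1]$, then an entrant can become the sole winner.*

*Proof.* Suppose that the rightmost position is $p\le m$. As an entrant approaches $p$ from the right, her share tends to $1-F(p)\ge1/2$. If $p<m$, we are done. If $p=m$, there are at least two other candidates. Their limiting shares are positive and sum to $1/2$, so each is less than $1/2$. □

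**Lemma 3.** *Suppose that a field $S$ has several winners, and one of them is alone at an extreme position. Moving her slightly towards the other candidates makes her the sole winner. If $S$ is closed, so is the new field.*

*Proof.* Let $v$ be the winning share. Suppose that she is at the rightmost position $y$, that the next occupied position is $p$, and that she moves to $y'\in(p,y)$. The move transfers voters to her from the candidates at $p$, which proves the first claim.

Now let $S$ be closed, let $y'$ be close to $y$, and suppose that an entrant at $w$ wins against the new field.

If $w\ge y'$, the entrant's share is bounded away from $v$, since $1-F(y)<v$. Another winner of $S$ keeps a share close to $v$, so this case is impossible.

If $p\le w<y'$, moving the candidate back from $y'$ to $y$ only transfers voters from her to position $w$. Hence $w$ also wins against $S$.

If $w<p$, the entrant's share must exceed $v$. She gets the same share against $S$, so again she wins against $S$. The last two cases contradict the assumption that $S$ is closed. □

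**Lemma 4.** *Consider an SPNE of a subgame in which the last player to enter is $n-1$ or $n$, and there are several winners, with share $v$. If this player is at an extreme position, then she is not alone there, and the mass beyond that position is at most $v$.*

*Proof.* If she is player $n-1$, then player $n$ stays out, so the final field is closed. Thus, in either case, if she were alone, Lemma 3 would give her a decisive move.

Suppose that the mass beyond her position exceeds $v$. Then player $n$ gets more than $v$ by standing just beyond it, and no other candidate gets more than $v$. This is a profitable deviation. □

We can now prove the positive part of our classification.

**Theorem 1.** *For every $F$ and $n\le4$, the median outcome is an SPNE outcome. For $n\le3$ it is the only one.*

*Proof.* Suppose that player 1 enters at $m$. We claim that no player other than $n$ enters.

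Otherwise, let $x$ be the position of the next entrant. By Lemma 1 she wins, so player $n$ cannot become the sole winner. By Lemma 2, this requires that $n=4$, that player 2 is at $x$, and that player 3 enters at some $y$ strictly on the other side of $m$. Assume that $x<m<y$.

By Lemma 4, player 4 also enters. The level is at least $1/4$, so no two candidates are strictly on the same side of $m$. Hence player 4 is at $m$, and all four shares equal $1/4$. In particular, no entrant can be the sole winner against $\{x,m,y\}$.

Let player 3 move instead to the point $y'\in(m,y)$ where her share is $3/8$. Player 1 then also has $3/8$. We show that $\{x,m,y'\}$ is closed.

- An entrant at $m$ or outside $(x,y')$ gets less than $3/8$, while player 1 or player 3 keeps $3/8$.
- A winning entrant in $(x,m)$ gets at least $3/8$. Against $\{x,m,y\}$ she would get the same share and leave everybody else with less than $3/8$, so she would be the sole winner.
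- A winning entrant in $(m,y')$ would strictly gain from player 3 if that player moved back to $y$. She too would be the sole winner against $\{x,m,y\}$.

Thus the deviation raises player 3's payoff from $1/4$ to $1/2$. This contradiction proves the claim.

Against $\{m\}$, player $n$ wins only by entering at $m$. So player 1 gets $1/2$ at $m$. She can never get $1$, since all entrants win and player $n$ can always join a lone candidate. Hence entering at $m$ is optimal.

Finally, let $n\le3$, and suppose that player 1 gets $1/2$ at $a\ne m$. Then exactly one other player enters. By Lemma 2 she is not player $n$, and she is not at $a$. This contradicts Lemma 4. □

With four players, uniqueness can fail.

**Theorem 2.** *There is a distribution for which the four-player game has an SPNE in which players 1 and 2 enter on opposite sides of the median and players 3 and 4 stay out.*

*Proof.* For convenience we rescale the line to $[0,5]$ and the total mass to $6$. The density is $3$ on $(3/2,2)$ and $1$ elsewhere, so the median is $2$. Let player 1 enter at $1$.

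*If player 2 enters at $3$, nobody else enters.* Both candidates have share $3$. An entrant gets at most $2$ in $(1,3)$ and less than $2$ elsewhere, so both candidates must be cut. Player 2 keeps more than $2$ unless somebody enters in $[3,5]$. Hence one entrant is in $[3,5]$, the other is in $[0,3)$, and the level $v$ lies in $[3/2,2)$.

The mass beyond $3$ is $2>v$, so by Lemma 4 the entrant in $[3,5]$ is player 3. But then player 4 can stand just to the right of $1$. She gets $2$, and everybody else gets less, a contradiction.

*Player 2 cannot get payoff $1$.* She would have to enter at $b=3-2t$ with $0<t<1$ and be followed by nobody. If $t\ge1/2$, the field is not closed, by Lemma 2. If $1/5<t<1/2$, an entrant just to the right of $b$ gets almost $2+2t$. This exceeds player 1's share $3-3t$ and player 2's remaining share, which is about $1+t$.

If $t\le1/5$, let player 3 enter at $3+4t$. The three shares are $3-3t$, $1+4t$ and $2-t$. Player 4 gets at most $2-t$ anywhere. Thus she can win only by cutting player 1 and tying with player 3. She achieves this by entering at $2$: she gets $2-t$, and players 1 and 2 are left with $3/2$ and $1/2+2t$. So player 3 has a profitable entry, and the field $\{1,b\}$ is $2$-vulnerable.

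It follows that $3$ is a best response for player 2. Player 1 then gets $1/2$, which is the most she can get. □

## 4 Five or More Players

We now show that with five players the median outcome itself can fail. We number the last four players $2,3,4,5$ even when $n>5$, and call the candidate at the median player 1. In all subgames considered there are at most five candidates, so every level is at least $1/5$.

### 4.1 Tilted Distributions

Let $q$ be the upper quartile of $F$, and set $k=q-m$. We call $F$ *tilted* if

- **(T1)** $F$ is linear on $[0,m]$;
- **(T2)** $q+k\le1$, and $\mu(c,c+k)<1/4$ for all $c\in(m,q)$;
- **(T3)** $\mu(m,m+k/2)>1/8$.

**Example 1.** Any $F$ that is linear on $[0,m]$ and strictly concave on $[m,1]$ is tilted. So is any $F$ with $F(t)>t$ on $(1/2,3/4)$ and $F(t)=t$ elsewhere. Both classes contain smooth densities arbitrarily close to $1$. For the uniform distribution, the strict inequalities in (T2) and (T3) become equalities.

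Fix a tilted $F$, and let player 2 enter at $0$. Her share against player 1 is $1/4$. By (T1), an entrant in $(0,m)$ gets exactly $1/4$ if she is the only one there, and less otherwise. An entrant at $0$ gets at most $1/8$, which is too little. We first list the possible ties.

**Lemma 5.** *A tie extension of $\{0,m\}$ with at most three members either is a single entrant in $[m,1]$, or has two members and makes all four candidates winners.*

*Proof.* Let $v$ be the level. If there are at least two entrants in $(0,m)$, then $v<1/4$. But at most two candidates are in $[m,1]$, and they hold more than $1/2$, a contradiction.

Suppose that there is exactly one entrant in $(0,m)$. Then $v=1/4$, and the candidates in $[m,1]$ hold a total strictly between $1/2$ and $3/4$. So there are three of them: two entrants with $1/4$ each, and player 1 with less. Neither entrant can then be at $m$. This leaves two candidates to the right of $m$ holding $1/2$, which is impossible.

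Hence nobody enters to the left of $m$. Player 2 keeps $1/4$, so $v\ge1/4$, and at most one entrant is to the right of $m$. If there are $j\ge2$ entrants, one of them is at $m$, so player 1 also has share $v$. Then $1=1/4+(j+1)v$, which gives $j=2$ and $v=1/4$. □

The first possibility in Lemma 5 is ruled out by a threat from the last two players.

**Lemma 6.** *If the candidate at $y\ge m$ is a winner of $\{0,m,y\}$, then this field is $2$-vulnerable.*

*Proof.* For $y=m$, use Lemma 2. Otherwise write $y=m+2t$. Player 1 has $1/4+\mu(m,m+t)$, and the candidate at $y$ has $1/2-\mu(m,m+t)$. Thus $\mu(m,m+t)\le1/8$, and (T3) gives $y<q$.

Let player 4 enter at $z=2q-y$, which is at most $1$ by (T2). Her share is $1/4$. Player 1 has more than $1/4$ and at most $3/8$, and the candidate at $y$ has less than $1/4$.

Player 5 gets exactly $1/4$ in $(0,m)$, and less everywhere else. This is clear at occupied positions, in $(m,y)$, and beyond $z$. In $(y,z)$ her window starts in $(m,q)$ and has length $q-y<k$, so (T2) applies.

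Therefore player 5 can win only by cutting player 1, which leaves player 4 a winner. She does win by standing just to the left of $m$, since player 1 is then left with about $\mu(m,m+t)\le 1/8$. So player 4 has a profitable entry. □

**Lemma 7.** *If the field is $\{0,m,q+k\}$ and two players are to move, then in every SPNE exactly one of them enters, at $m$, and all four candidates win.*

*Proof.* The shares are $1/4$, $1/2$ and $1/4$. An entrant at $m$ creates a four-way tie, so somebody enters.

By (T2), an entrant to the right of $m$ gets less than $1/4$. If there is one, the other entrant must cut player 2. She is then alone in $(0,m)$ and gets $1/4$, so the two do not tie. Hence nobody enters to the right of $m$, and the level is at least $1/4$.

An entrant in $(0,m)$ would leave the candidates at $m$ with a total strictly between $1/4$ and $1/2$, and the level would be $1/4$. This total is too large for player 1 alone, and too small for a second entrant to join her. So all entrants are at $m$. Two of them would get only $1/6$ each. □

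**Theorem 3.** *Let $F$ be tilted. In the subgame with field $\{m\}$ and four players to move, the first of them gets $1/4$ by entering at $0$, in every SPNE. Consequently, for every $n\ge5$, the median outcome is not an SPNE outcome.*

*Proof.* Suppose that player 2 enters at $0$. By Lemma 7, player 3 can secure a positive payoff, so she enters and wins. By Lemma 6 she is not the only new entrant. By Lemmas 1 and 5, there are four candidates and all of them win.

In the median outcome, the fourth player from the end faces the field $\{m\}$ and stays out. We have shown that this is not optimal. □

### 4.2 The Number of Parties

Theorem 3 does not yet show that more than two parties can arise. Player 1 might avoid the median, or stay out and leave the election to two later players. We now exclude these possibilities.

Fix $0<\varepsilon\le10^{-3}$. Let $F_\varepsilon$ have density $1+4\varepsilon$ on $(0.5,0.55)$, density $1-\varepsilon$ on $(0.55,0.75)$, and density $1$ elsewhere. It is tilted by Example 1, and its median is $1/2$. The masses of two intervals of equal length differ by a factor of less than $1.01$.

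When player 1 is at $1/2$, her *part* on a given side is the mass that she receives from that side. If this part is $e$, then a window in the adjacent gap has mass at most $1.01e$, and the whole gap has mass at most $2.01e$.

**Lemma 8.** *For $F_\varepsilon$ and $n=5$, player 1 wins in every SPNE of the subgame in which she has entered at $1/2$.*

*Proof.* By Theorem 3, player 2 enters, say at $x$. Suppose that player 1 loses. Then nobody joins her, and with $N$ candidates the level $v$ exceeds $1/N$. Each side holds less than $1/2$, so there is either one entrant on each side and $v>1/3$, or two on each side and $1/5<v<1/4$.

*Step 1: player 2's share in $\{x,1/2\}$ is at most $1/3$.* Suppose that it is $1/2-e$ with $e<1/6$. Choose $y$ on the other side with the same share. The field $\{x,1/2,y\}$ is closed, since an entrant gets less than $1/2-e$ and cuts at most one outer candidate. By Lemma 3, player 3 can enter slightly closer to $1/2$ than $y$ and be the sole winner of a closed field.

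We show that this move is decisive. Otherwise both remaining players enter. An entrant strictly between the outer candidates gets less than $1/5$, so neither of them is there. If they are on the same side, they get less than $1/4$ each, while the opposite outer candidate keeps more than $1/3$. So player 5 is at an extreme position.

By Lemma 4, she shares this position with an outer candidate, and the mass beyond it is at most the level, which is less than $1/4$. But the pair holds at least $2/5$, so player 1's part on that side is at most $1/10$. The mass beyond is therefore at least $1/2-0.201>1/4$, a contradiction. So player 3 has a decisive move, which is impossible because player 2 wins.

It follows that there are two entrants on each side. Player 1's part on either side is $d=1/2-2v<1/10$. By Step 1, player 2 is not adjacent to player 1, so she is alone at an extreme position.

*Step 2: player 5's position.* If two entrants share a position, the mass beyond it is at least $1/2-2.01d>v$. So, by Lemma 4, player 5 is strictly between player 1 and an outer entrant. The outer end of her window lies in a region of density $1$.

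Moving slightly outwards cuts the outer entrant and leaves player 1 below $v$. This is profitable unless it reduces player 5's own share. Hence she is on the right, and her window starts below $0.55$. This gives $d<0.051$ and $v>0.224$. The occupied position adjacent to player 1 on the left is $w=1/2-2d>0.398$.

*Step 3: player 4 has a profitable deviation.* Her payoff is $1/4$. There are three cases.

- *She is alone at $w$.* Let her move slightly outwards. She keeps $v$, and her outer neighbor falls below $v$. Player 5 can now get $1/3$ by repeating her move. To win, player 5 must enter to the right of $1/2$: elsewhere she gets at most $v$, while the rightmost candidate has more. If she could win there with a share above $v$, the same move would have given her at least $1/2$ before the deviation. Hence player 4 remains a winner, and gets at least $1/3$.

- *She is the rightmost candidate.* Let her enter at $0.85$ instead. She gets more than $0.32$, and the others get less than $1/4$. An entrant to the left of $1/2$ gets less than $1/4$ and does not cut her. Any other entrant gets less than $0.18$, while player 2 keeps $v$. So the move is decisive.

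- *She is at the leftmost occupied position.* Then she faces a field $\{w,1/2,z\}$, with player 2 at $z$. Player 5's window had length $(z-1/2)/2$ and mass $v$, so in this field player 2's share lies in $[0.25,0.28]$. Player 1's share is at most $d+1/4<0.31$. Let player 4 enter at $1/4$. She gets more than $0.32$ and is the sole winner. An entrant at or to the left of $1/2$ gets less than $1/4$ and does not cut player 2. Any other entrant gets at most $0.28$ and does not cut player 4. So the move is decisive. □

**Theorem 4.** *For $F_\varepsilon$ and $n=5$, at least three players enter in every SPNE.*

*Proof.* By Lemma 8, player 1 enters, say at $a$. Since player 5 can join a lone candidate, somebody else enters too. Suppose that there are exactly two candidates.

Theorem 3 and Lemma 2 give $a\ne1/2$. By Lemma 2, the second entrant is not player 5, and she is not at $a$. The two candidates tie, so she is at $1-a$. By Lemma 4 she is not player 4. Thus at least two players stay out after her. Let $\alpha=\min\{a,1-a\}$.

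*Case 1: $\alpha<1/4$.* We obtain a contradiction by showing that $\{\alpha,1-\alpha\}$ is $2$-vulnerable. Let player 4 enter at $p=1/2-\alpha$. Then the candidate at $\alpha$ has $1/4$, and player 5 can create a four-way tie by entering at $1/2+\alpha$. If player 5 wins at $p$, so does player 4. No other position $w$ lets player 5 win:

- If $w<p$, she gets at most $1/4$, while the candidates at $p$ and $1-\alpha$ together hold more than $1/2$.
- If $w\ge1-\alpha$, she gets less than $1/4$.
- Otherwise her window is $[c,c+1/4]$ with $1/4<c<3/4$ and $c\ne 1/2$. If $c>1/2$, she gets less than $1/4$. If $c<1/2$, set $\eta=F_\varepsilon(c+1/4)-c-1/4$, and note that $\eta\le\varepsilon(1/2-c)$. She gets $1/4+\eta$, while her right neighbor gets $3/4-c-\eta$, which is larger.

So player 4 has a profitable entry.

*Case 2: $\alpha\ge1/4$.* We show that player 2 has a decisive move, so that player 1 loses. The argument uses only the bounds on the density, so we may assume that $a=1/2-g$ with $0<g\le1/4$.

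Let player 2 enter at $b=1/2+g/2$. Denote the shares of players 1 and 2 by $s_1$ and $s_2$, and set $R=\mu(b,1)$. Then
$$0.37<R<s_1,\qquad 0.43<s_1<1/2<s_2<0.57.$$

Suppose that further players enter, at level $v$. Windows in $(a,b)$ have mass less than $1/5$, so each entrant is in $[0,a]$ or in $[b,1]$. Each gets less than $s_1$, so both intervals contain entrants. One of them contains exactly one, which gives $v\ge s_1/2$.

Neither interval contains two entrants. If both were strictly beyond player 1 or player 2, we would have $2v<s_1$. Otherwise we would have $3v\le s_2<3s_1/2$.

So there is one entrant on each side, and $v\ge s_2/2>1/4$. The later of the two is player 4 or player 5. By Lemma 4 she is at $a$ or at $b$. Since $s_1/2<v$, she is at $b$, and $v=s_2/2<R$. This contradicts Lemma 4. □

### 4.3 An Open Set of Counterexamples

Condition (T1) is destroyed by small perturbations. We now give a second construction, in which the players create the required ties themselves.

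Consider continuous densities $f$ such that

- **(O1)** $|f-1|<10^{-3}$;
- **(O2)** $f(t+\ell)>f(t)$ whenever $\ell\ge1/6$ and $0\le t\le 1-\ell$.

By (O2), a window of length at least $1/6$ gains mass when it moves to the right. We write $\approx$ for an equality that holds up to an error of $0.005$. All such estimates follow from (O1).

Set $h=0.225$ and $x=m-2h\approx0.05$, and let player 2 enter at $x$. Her share is $\approx0.275$, and windows in $(x,m)$ have length $h$. The function $F(c)-\mu(c,c+h)$ is increasing on $(x,x+h)$ and has a zero $c^*$ there. Set $v=F(c^*)\approx0.225$, and let $w^*$ be the position with window $[c^*,c^*+h]$. By (O2) we have the following property.

**(P)** *If the only entrant in $[0,m)$ is in $(x,m)$ and gets at least as much as player 2, then she gets at most $v$. Equality holds only at $w^*$, where player 2 also gets $v$.*

Let $y^*\approx0.775$ be the point at which a third candidate gets the same share as player 1 in $\{x,m,y^*\}$. Our last condition is

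- **(O3)** $\mu(y^*,1)>v$.

**Theorem 5.** *The continuous densities satisfying (O1)–(O3) form a set that is open in the supremum norm and has the uniform density in its closure. For each of them and every $n\ge5$, some SPNE outcome differs from the median outcome.*

*Proof.* The set is open because $m$, $v$ and $y^*$ depend continuously on $f$.

To approach the uniform density, take a continuous density $f_0$ close to $1$ that is strictly increasing up to its median and constant afterwards. Set $\sigma=F(x+h)$. In $\{x,m,y^*\}$, player 1 receives $\sigma/2$ from the right, so $\mu(m,y^*)=\sigma$. Hence
$$\mu(y^*,1)=1/2-\sigma=\mu(x+h,m)>\mu(c^*,c^*+h)=v.$$
Thus $f_0$ satisfies (O3). For small $\eta>0$, the density $(1-\eta)f_0(t)+2\eta t$ satisfies all three conditions.

Now fix a density in the set, and consider player 3's options at $\{x,m\}$. Let $d=1/2-2v$. Define $b_1\approx0.55$ and $b_2\approx0.775$ by $\mu(m,b_1)=d$ and $\mu(b_2,1)=v$, so that $\mu(b_1,b_2)=v$.

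*Step 1: player 3 cannot win as the only new entrant.* Her position $y$ would lie in $[m,y^*]$. If $y\le0.66$, an entrant just to the right of $y$ is the sole winner, so the field is not closed.

If $y>0.66$, let player 4 enter at $2b_2-y$, which exceeds $y$ by (O3). She gets $v$, and player 3 is left with less than $0.2$. Player 5 can win at $w^*$, as this leaves player 1 with less than $0.2$. Outside $(x,m)$ player 5 gets less than $v$. Inside $(x,m)$, by (P), she can win only with share $v$, together with player 4. So $\{x,m,y\}$ is $2$-vulnerable.

*Step 2: player 3 never gets more than $1/4$.* By Step 1, if she wins, there are at least two new entrants. If none of them is to the left of $m$, the level exceeds $0.27$ and one of them joins player 1. Four candidates then hold more than $1$, which is impossible.

An entrant in $[0,x]$ gets less than $1/5$. So there is an entrant in $(x,m)$, and the level is below $0.23$. Hence all five players are candidates. If player 1 or player 2 wins, there are at least four winners, as required.

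Suppose that both lose. Then one entrant is in $(x,m)$ and two are to the right of $m$. If these two share a position, player 1 receives at most $1/10$ from the right, so the mass beyond them exceeds $0.29$. Thus, by Lemma 4, player 5 is not at an extreme position. She is therefore alone in a gap, and her left neighbor is player 1 or player 2. By (O2), moving slightly to the right makes her the sole winner, a contradiction.

*Step 3: player 3 can get $1/4$ in a tie that includes player 2.* Set $u=2b_1-m\approx0.6$ and $z=2b_2-u\approx0.95$, and let player 3 enter at $z$. Players 2 and 3 have $\approx0.275$ each, and an entrant gets less than $0.23$. So a tie extension with at most two members must cut both players, and it has one member in $(x,m)$ and one in $(m,z)$.

By (P), its level is at most $v$. By (O2), the window in $(m,z)$ then starts at or before $b_1$, and leaves player 3 with at least $v$. So the level is $v$, and the extension is $\{w^*,u\}$. Its winners are players 2, 3, 4 and 5, since player 1 has $2d\approx0.1$.

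This extension does occur. If player 4 enters at $u$, then player 5 must cut player 2 in order to win, and by (P) her only winning move is $w^*$. So player 4 has a profitable entry.

By Steps 2 and 3, entering at $z$ is optimal for player 3. In an SPNE where she does so, player 2 strictly prefers entering at $x$ to staying out when she faces $\{m\}$. The outcome of this SPNE is not the median outcome. □

## 5 Four and Five Players: A Comparison

The two failures have different causes. With four players, a candidate at the median always deters everybody except the last player. Uniqueness fails only because player 1 may have an equally good position elsewhere.

With five players, deterrence at the median breaks down. Player 2 is protected from player 3 by a threat that takes two further players to carry out: one of them picks exactly the share that the other will be able to obtain. This resembles Example 6 of [2], where an early voter influences the outcome through the threat posed by later ones.

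The results also show that the voter distribution cannot be normalized to the uniform one. The change of variable $t\mapsto F(t)$ preserves masses but not midpoints, and our constructions rely on this difference.

## 6 Related Work

The conjecture is stated in [7]. The notes accompanying it verify small cases after taking $F$ to be uniform, and Theorem 1 extends this analysis to all distributions as far as Theorem 2 allows. Osborne [6] studies a related game in which the timing of entry is endogenous. Rabas [9] examines the subgames that follow entry at the median, and Rosenthal [10] explores the model by simulation.

The closest work is that of de Vries [4] and Dagaev [1], and the credit for refuting the conjecture belongs to them. Our counterexamples are different from de Vries's, and our proofs use neither paper. To the best of our knowledge, no counterexample with four or five players was known, and neither was one that survives all small perturbations of the density.

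Osborne [8] proves the predicted outcome in a model where ties can occur only between candidates at the same position. Theorem 5 shows that, when all positions are available, this assumption cannot be replaced by genericity of the distribution.

The reduction of equilibrium analysis to a list of exact ties is taken from Desmedt and Elkind [2]. They consider strategic voters and a fixed set of candidates, and do not study entry. The underlying spatial model goes back to Hotelling and Downs [3].

## 7 Conclusions and Future Work

The Osborne–Kats conjecture holds for all voter distributions exactly when $n\le3$. Its predicted outcome is an equilibrium outcome for all distributions exactly when $n\le4$. From five players on, the conjecture fails robustly and arbitrarily close to the uniform distribution.

Two questions remain open. The first is the smallest $n$ for which the conjecture fails when the distribution is exactly uniform. By Theorem 3, a positive result for any $n\ge5$ would have to depend on exact uniformity. The second is whether the number of parties in equilibrium is bounded by a constant independent of $F$ and $n$. Theorem 4 shows that such a constant cannot be two.
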